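\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,float,hyperref}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Walk Histograms and Sliding-Window Graph Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study graph spanners in the sliding-window model, where edges on $n$
vertices arrive in a stream and the graph consists of the last $w$ of them.
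For insertion-only streams, stretch $2k-1$ is attainable in
$\Ot(n^{1+1/k})$ space. The sliding-window algorithm of Crouch, McGregor and
Stubbs (ESA 2013) needs space that grows like $\sqrt{w}$, and to our knowledge
no semi-streaming algorithm with subpolynomial stretch was known. We show that
stretch $k^{11/4}$ is attainable in $\Ot(n^{1+1/k})$ space for every
$w\le\poly(n)$, with polylogarithmic worst-case update time. In particular,
$\Ot(n)$ space suffices for polylogarithmic stretch, and no algorithm can
improve on this by more than the value of the exponent. We also obtain a
$3$-spanner in the optimal space $\Ot(n^{3/2})$, and stretch $O(k)$ in space
$\Ot(n^{1+1/k}+n^{1-\delta}w^{\delta})$ for every fixed $\delta>0$.

Like the almost-smooth histogram of Krauthgamer and Reitblat,
our algorithm discards old information and uses subadditivity to bound the damage by a
factor $2$. We keep histograms at every vertex, of walks instead of numbers.
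The factor $2$ is then paid repeatedly, and we arrange the histograms in a tree
that keeps the total loss polynomial in $k$. The main algorithm also handles
weights and arbitrary expiration times, and its summaries can be merged without
further loss.
\end{abstract}

\section{Introduction}

Many large graphs are never available as a whole. They are observed as a long
sequence of interactions, such as calls, messages or packets, and an
interaction from last year may say little about the network today. An algorithm
for such data has to work with little memory, and it also has to forget.

The first requirement is captured by the \emph{graph-streaming} model (see the
survey \cite{McG14}). The vertex set $V=[n]$ is known, and the edges are read
once, in an adversarial order. An algorithm that uses $n\cdot\polylog(n)$ space
is called \emph{semi-streaming}. The second requirement is captured by the
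\emph{sliding-window} model of Datar, Gionis, Indyk and Motwani \cite{DGIM02},
where a query refers only to the \emph{active window}, namely the $w$ most
recent items. The algorithm is not shown the edge that leaves the window, so it
has to prepare for all future expirations as the edges arrive.

We are interested in distances. The standard summary for them is a
\emph{spanner}, a sparse subgraph that preserves all distances up to a factor
called its \emph{stretch}. In insertion-only streams, where nothing expires,
stretch $2k-1$ can be achieved in $\Ot(n^{1+1/k})$ space
\cite{FKMSZ08,Bas08,Elk11}. Up to a constant factor in the stretch, this is the
best possible.

\begin{rem}
We count space in words of $O(\log n)$ bits, and assume $w\le\poly(n)$. Our
algorithms are randomized, and the stream is fixed independently of their coins.
The space bounds always hold. Each query is answered correctly \emph{with high
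probability}, meaning $1-n^{-c}$ for any prescribed constant $c$.
\end{rem}

Graph problems over sliding windows were first studied by Crouch, McGregor and
Stubbs \cite{CMS13}. For connectivity, sparsification and approximate minimum
spanning trees they essentially matched the insertion-only space bounds, and for
matchings they lost only a constant factor in the approximation. Spanners were
the exception. Their $(2k-1)$-spanner uses $\Ot(\sqrt{w\,n^{1+1/k}})$ space,
which for $w=\Theta(n^2)$ exceeds $n^{3/2}$ whatever the stretch.

We know of two ways to use less space, and both are costly in stretch. The
merge-and-reduce technique gives stretch $k^{O(k)}$ in $\Ot(n^{1+1/k})$ space
(see Appendix \ref{app:earlier}). Alternatively, one can maintain a spectral
sparsifier of the window in $\Ot(n)$ space \cite{BDM20}, and Filtser, Kapralov
and Nouri \cite{FKN21} proved that such a sparsifier is a spanner of stretch
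$\Ot(n^{2/3})$. In semi-streaming space, the gap between the two models is
therefore exponential. Is polylogarithmic stretch possible over a sliding
window? We show that it is.

\subsection{Basic Terminology}

\begin{defn}
A subgraph $H$ of a graph $G$ is an \emph{$\alpha$-spanner} of $G$ if
$\dist_H(u,v)\le\alpha\cdot\dist_G(u,v)$ for all $u,v\in V$. It suffices to
check this for the endpoints of each edge of $G$.
\end{defn}

It is convenient to treat all possible windows at once. Let every stream edge
$e$ carry a \emph{priority} $\pi(e)$, an integer that fits in one word. For
sliding windows this is its arrival time. Two occurrences of the same vertex
pair count as different edges. For a set of edges $S$, let $S_{\ge t}$ consist
of those with priority at least $t$.

\begin{defn}\label{def:suffix}
The \emph{length} of a walk $W$ is its number of edges, and its \emph{priority}
$\pi(W)$ is the smallest priority of one of them. A subset $H$ of the edges $G$
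read so far is a \emph{suffix $\alpha$-spanner} if for every edge
$e=\{u,v\}$ of $G$, there is a walk in $H$ from $u$ to $v$ of length at most
$\alpha$ and priority at least $\pi(e)$.
\end{defn}

If $H$ is a suffix $\alpha$-spanner, then $H_{\ge t}$ is an $\alpha$-spanner of
$G_{\ge t}$ for every $t$.

\begin{defn}
The notation $\Ot(\cdot)$ suppresses factors that are polylogarithmic in $n$.
Throughout, $k$ is an integer with $1\le k\le\log n/\log\log n$, and
\[
b=n^{1/k}\ge\log n .
\]
A larger $k$ would not improve a space bound of the form $\Ot(n^{1+1/k})$.
\end{defn}

\subsection{Our Contribution}

We remove the polynomial dependence on the window size, at a cost in stretch
that is only polynomial in $k$. Table \ref{tab:results} compares our bounds with
the earlier ones that we are aware of.

\begin{thm}[Informal version of Theorem \ref{thm:main} and Corollary \ref{cor:window}]
\label{thm:main-informal}
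There is a sliding-window algorithm that maintains a $k^{11/4}$-spanner using
$\Ot(n^{1+1/k})$ space and $\polylog(n)$ worst-case update time. For $k=2$ its
stretch is $3$.
\end{thm}

Taking $k=\lfloor\log n/\log\log n\rfloor$ gives a semi-streaming algorithm with
stretch $(\log n/\log\log n)^{11/4}$. Even in insertion-only streams, space
$\Ot(n^{1+1/k})$ forces stretch $\Omega(k)$, and stretch $3$ requires
$\Omega(n^{3/2})$ bits (see Remark \ref{rem:lower}). Hence the best stretch over
large windows is $k^{\Theta(1)}$, in semi-streaming space it is
$(\log n)^{\Theta(1)}$, and the space complexity of $3$-spanners is $n^{3/2}$ up
to polylogarithmic factors.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|cccc|}
\hline
Stream & Stretch & Space & Reference\\
\hline\hline
insertion-only & $2k-1$ & $\Ot(n^{1+1/k})$ & \cite{Bas08,Elk11}\\
\hline
sliding-window & $2k-1$ & $\Ot(\sqrt{w\,n^{1+1/k}})$ & \cite{CMS13}\\
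sliding-window & $k^{O(k)}$ & $\Ot(n^{1+1/k})$ & Folklore\\
sliding-window & $\Ot(n^{2/3})$ & $\Ot(n)$ & \cite{BDM20} with \cite{FKN21}\\
\hline
sliding-window & $3$ & $\Ot(n^{3/2})$ & Corollary \ref{cor:window}\\
sliding-window & $k^{11/4}$ & $\Ot(n^{1+1/k})$ & Corollary \ref{cor:window}\\
sliding-window & $O(\log^{11/4}n)$ & $\Ot(n)$ & Corollary \ref{cor:window}\\
sliding-window & $O(k)$ & $\Ot(n^{1+1/k}+n^{1-\delta}w^{\delta})$ & Corollary \ref{cor:delta}\\
\hline
\end{tabular}
\caption{\label{tab:results}One-pass algorithms for spanners of unweighted
graphs. In the last row, $\delta>0$ is an arbitrary constant.}
\end{table}

\paragraph{Walk Histograms}

The smooth histograms of Braverman and Ostrovsky \cite{BO07} keep a few suffixes
of the stream and discard the rest. Krauthgamer and Reitblat \cite{KR22}
observed that this remains useful for functions that are merely subadditive:
what is retained still accounts for what was discarded, up to a factor $2$.
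Their theorem concerns a single numerical function and does not apply to
spanners, but our algorithm has a similar local step.

Every vertex $x$ keeps a short list of its most recent partners, together with a
walk of length at most $\ell$ to each. It keeps older partners only if they
belong to a random sample $Z$. When a partner $y$ falls off the list, there is a
more recent partner $z\in Z$, and subadditivity of distances gives
\[
\dist(x,y)\le\dist(x,z)+\dist(z,y),\qquad \dist(z,y)\le2\ell .
\]
We may therefore forget the pair $(x,y)$, provided that we remember $(x,z)$ and
a new walk, twice as long, for $(y,z)$. Both pairs have an endpoint in the
sparser set $Z$.

Unlike in \cite{KR22}, these replacements have to be discarded in their turn, so
the factors of $2$ accumulate. If all lists had size about $b$, there would be
$k$ rounds of replacement and the stretch would be exponential in $k$. However,
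the vertices of a sparse set can afford longer lists, and with longer lists they
can use sparser samples. Say that a random set has \emph{level} $i$ if its
density is $b^{1-i}$. Pairs with levels $(i,j)$ are then replaced by pairs with
levels $(i,i+j)$ and $(j,i+j)$, and only the latter have longer walks. Along
these the levels grow like Fibonacci numbers, so a walk is doubled only
$O(\log k)$ times before all remaining pairs fit in memory. A potential function
bounds the total length of all the replacements by $k^{11/4}$.

Several ingredients come from elsewhere. Routing through randomly sampled
centers is the basis of the constructions of Thorup and Zwick \cite{TZ05} and of
Baswana and Sen \cite{BS07}. Gibbons and Tirthapura \cite{GT02} count distinct
elements in a window by keeping the most recent ones at each sampling rate.
Hierarchies in which the number of centers drops doubly exponentially appear in
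multi-pass spanner algorithms \cite{AGM12}, in low-hop emulators \cite{ASZ20},
and in incremental distance oracles \cite{FNP23}. Those algorithms have further
access to the edges whenever the centers change. The replacement rule above
needs no such access.

\paragraph{Sparse Windows}

When the window is not much larger than the memory, the tree of replacements can
be cut off early, and we obtain the optimal order of stretch.

\begin{thm}[Informal version of Theorem \ref{thm:sparse}]
If $w\le n^{1+D/k}$ for an integer $D\ge1$, then stretch $O(kD^{7/4})$ is
attainable in $\Ot(n^{1+1/k})$ space.
\end{thm}

Consequently, the factor $\sqrt{w}$ of \cite{CMS13} can be replaced by any fixed
power $w^{\delta}$, at the cost of a constant factor in the stretch (Corollary
\ref{cor:delta}).

\paragraph{Other Settings}

Our main algorithm does not use the order in which the priorities arrive. It
thus applies when each edge comes with its own expiration time, as in the model
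of Blank et al.\ \cite{BCH25}. Its summaries are also \emph{mergeable} in the
sense of \cite{ACH13}, with a stretch that does not depend on the depth of the
merge tree. Section \ref{sec:applications} presents these extensions, along with
weighted graphs and an application to network design.

\paragraph{What Remains Open}

We do not match the insertion-only stretch $2k-1$ for $k>2$, and we have no lower
bound that separates the two models. For dense windows, the right power of $k$
lies between $1$ and $11/4$. We also do not know whether polylogarithmic stretch
can be achieved by a deterministic semi-streaming algorithm.

\section{Sliding-Window Algorithm for Spanners}\label{sec:algorithm}

We first describe a single histogram, which turns one stream of walks into two
streams whose endpoints lie in sparser sets. We then compose these histograms in
a binary tree. In this section the stream has at most $\poly(n)$ edges, with
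arbitrary priorities, and $C$ is a sufficiently large constant. The bound on the
length of the stream is removed in Corollary \ref{cor:window}.

\subsection{Walk Histograms}

\begin{defn}\textbf{(Walk Histogram)}\label{def:histogram}
Let $X,Y\subseteq V$, not necessarily disjoint, and let $\ell,i\ge1$ be
integers. A \emph{walk histogram} with parameters $(X,Y,\ell,i)$ reads a
sequence of walks, each going from a vertex of $X$ to a vertex of $Y$ and having
length at most $\ell$. For each $x\in X$ it keeps a list $L_x$ of at most
\[
\kappa=\lceil Cb^{i}\ln n\rceil
\]
walks that start at $x$ and end at distinct vertices. It writes walks to a
\emph{short output} and a \emph{long output}, as specified in Algorithm
\ref{alg:histogram}.
\end{defn}

\begin{algorithm}[H]
\caption{Walk Histogram with Parameters $(X,Y,\ell,i)$}\label{alg:histogram}
\DontPrintSemicolon
\textbf{Initialization Procedure:}\;
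put each vertex of $Y$ in $Z$ independently with probability $b^{-i}$\;
let all the lists $L_x$ be empty\;
\BlankLine
\textbf{Update Procedure} (on a walk $W$ from $x$ to $y$)\textbf{:}\;
\lIf{$y\in Z$}{write $W$ to the short output}\label{line:short}
\eIf{$L_x$ has a walk that ends at $y$}{
  replace that walk by $W$ if $W$ has a higher priority\;
}{
  add $W$ to $L_x$\;
}
\If{$|L_x|>\kappa$}{\label{line:full}
  remove from $L_x$ a walk $W^-$ of lowest priority (breaking ties by endpoint)\;\label{line:remove}
  \eIf{$L_x$ has a walk $W^+$ that ends in $Z$}{
    write the reverse of $W^-$, followed by $W^+$, to the long output\;
  }{
    declare \emph{failure}, write nothing more for this update, and carry on\;
  }
}
\end{algorithm}

\medskip
Each update writes at most one walk to each output. Walks in the short output go
from $X$ to $Z$ and have length at most $\ell$. Walks in the long output go from
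$Y$ to $Z$ and have length at most $2\ell$.

\begin{lem}\label{lem:failure}
If the input consists of at most $N$ walks and is independent of $Z$, then the
histogram fails with probability at most $Nn^{-C}$.
\end{lem}

\begin{proof}
Fix the input. The steps that change the lists do not consult $Z$, so the
contents of the lists at all times are fixed as well. After each removal, $L_x$
holds $\kappa$ walks with distinct endpoints in $Y$. The probability that none
of these endpoints is in $Z$ is $(1-b^{-i})^{\kappa}\le n^{-C}$. There are at
most $N$ removals, and a union bound completes the proof.
\end{proof}

\begin{lem}\label{lem:replace}
Suppose the histogram has not failed, and let $W$ be a walk from $x$ to $y$ that
it has read. Then at least one of the following holds.
\begin{enumerate}
\item The list $L_x$ has a walk to $y$ of priority at least $\pi(W)$.
\item For some $z\in Z$, the short output contains a walk from $x$ to $z$ and
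the long output contains a walk from $y$ to $z$, both of priority at least
$\pi(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement holds when the update for $W$ reaches line \ref{line:full}.
Replacements only raise priorities, so it continues to hold until the walk to
$y$ is removed as $W^-$ in line \ref{line:remove}. At that moment
$\pi(W^+)\ge\pi(W^-)\ge\pi(W)$. Let $z\in Z$ be the endpoint of $W^+$. The walk
$W^+$ was written to the short output in line \ref{line:short} when it was read.
The walk now written to the long output goes from $y$ through $x$ to $z$, and
its priority is $\pi(W^-)$. Thus the second statement holds from then on.
\end{proof}

\subsection{A Tree of Histograms}

\begin{defn}\label{def:tree}
Every node of the binary tree $\T_k$ has a \emph{type} $(i,j)$, a \emph{length}
$\ell$, and two vertex sets $X,Y$. The root has type $(1,1)$, length $1$, and
$X=Y=V$. A node is internal if $i+j\le k$, and is a leaf otherwise.

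An internal node runs a walk histogram with parameters $(X,Y,\ell,i)$, using
fresh coins for its sample $Z$. It has two children.
\begin{itemize}
\item The \emph{short child} has type $(i,i+j)$, length $\ell$ and sets $X,Z$.
It reads the short output.
\item The \emph{long child} has type $(j,i+j)$, length $2\ell$ and sets $Y,Z$.
It reads the long output.
\end{itemize}
A leaf stores, for every $(x,y)\in X\times Y$, a walk of highest priority among
those it has read from $x$ to $y$, if there are any.
\end{defn}

Each stream edge is given to the root as a walk of length $1$, oriented
arbitrarily. Outputs are passed to the children immediately and are not stored
by the parent. The summary $H$ is the set of all edges on walks that are
currently stored anywhere in the tree.

Every node has $1\le i\le j\le k$. The shape of the tree, the types and the
lengths depend only on $k$. Define the \emph{weight} of $\T_k$ to be the sum of
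the lengths of its leaves, and denote it by $\sigma_k$. For example,
$\sigma_1=1$, $\sigma_2=3$, $\sigma_3=9$ and $\sigma_4=15$. Giving two children
to a leaf of length $\ell$ increases the weight by $2\ell$, hence
\begin{equation}\label{eq:total}
\sigma_k=1+2\sum_{\tau\text{ internal}}\ell_\tau,
\qquad\text{and}\qquad
\sum_{\tau\in\T_k}\ell_\tau\le\tfrac32\sigma_k .
\end{equation}

We next show that the weight bounds the stretch. The lemma allows some slack at
the leaves, which is needed in Section \ref{sec:sparse}. Say that a node
\emph{serves its input within $\lambda$} if for every walk $W$ it has read, the
edges stored in its subtree contain a walk with the same endpoints as $W$, of
length at most $\lambda$ and priority at least $\pi(W)$.

\begin{lem}\label{lem:stretch}
Let $\beta\ge1$. Suppose that no histogram has failed, and that every leaf
$\tau$ serves its input within $\beta\ell_\tau$. Then every node $\tau$ serves
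its input within $\beta\sigma(\tau)$, where $\sigma(\tau)$ is the sum of the
lengths of the leaves in its subtree.
\end{lem}

\begin{proof}
We use induction from the leaves up. Let $\tau$ be internal, with short child
$\tau_1$ and long child $\tau_2$, and let $W$ be a walk from $x$ to $y$ that it
has read. In the first case of Lemma \ref{lem:replace}, the node $\tau$ itself
stores a suitable walk, of length at most $\ell_\tau\le\sigma(\tau)$. In the
second case, the induction hypothesis gives a stored walk from $x$ to $z$ of
length at most $\beta\sigma(\tau_1)$, and a stored walk from $y$ to $z$ of
length at most $\beta\sigma(\tau_2)$. Both have priority at least $\pi(W)$.
Joining them at $z$ gives a walk from $x$ to $y$ of length at most
$\beta\sigma(\tau)$.
\end{proof}

To bound the weight, we use a potential function that does not increase from a
node to its two children.

\begin{lem}\label{lem:potential}
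Let $\varphi(i,j)=i^{-1}(j+i/8)^{-7/4}$. For all reals $0<i\le j$,
\[
\varphi(i,j)\ge\varphi(i,i+j)+2\,\varphi(j,i+j).
\]
\end{lem}

The proof is a short calculation, given in Appendix \ref{app:potential}. A
reader who is content with stretch $k^3$ may use the function $1/(ij^2)$
instead, for which the inequality is immediate:
\[
\frac1{ij^2}-\frac1{i(i+j)^2}=\frac{2j+i}{j^2(i+j)^2}\ge\frac{2}{j(i+j)^2}.
\]

\begin{cor}\label{cor:weight}
For every $k\ge1$ we have $\sigma_k\le k^{11/4}$.
\end{cor}

\begin{proof}
Give a node of type $(i,j)$ and length $\ell$ the potential
$\ell\varphi(i,j)$. By Lemma \ref{lem:potential}, the potential of an internal
node is at least the total potential of its children. Hence the total potential
of the leaves is at most $\varphi(1,1)$. Every leaf has $i,j\le k$, and thus
$\varphi(i,j)\ge\varphi(k,k)=k^{-11/4}\varphi(1,1)$. It follows that
$\sigma_k\cdot k^{-11/4}\varphi(1,1)\le\varphi(1,1)$.
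\end{proof}

It remains to bound the sizes of the vertex sets.

\begin{lem}\label{lem:sizes}
With high probability, every node of type $(i,j)$ has $|X|=O(nb^{1-i})$ and
$|Y|=O(nb^{1-j})$.
\end{lem}

\begin{proof}
We claim that each vertex belongs to $X$ with probability $b^{1-i}$ and to $Y$
with probability $b^{1-j}$, independently of the other vertices. This is true at
the root. If it is true at an internal node, then each vertex belongs to its
sample $Z$ with probability $b^{1-j}b^{-i}=b^{1-(i+j)}$, so it is true at both
children. Since $i,j\le k$, all the expected sizes are at least
$nb^{1-k}=b\ge\log n$. The lemma follows from a Chernoff bound and a union bound
over the nodes, of which there are at most $\frac32\sigma_k$ by
\eqref{eq:total}.
\end{proof}

\begin{thm}[Formal version of Theorem \ref{thm:main-informal}]\label{thm:main}
There is a one-pass algorithm that, given a stream of $\poly(n)$ edges with
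arbitrary priorities, maintains a set of edges $H$ that with high probability is
a suffix $\sigma_k$-spanner at all times. Here $\sigma_k\le k^{11/4}$ and
$\sigma_2=3$. The algorithm uses $O(\sigma_k\,n^{1+1/k}\log n)$ words of space
and has worst-case update time $O(\sigma_k\log n)$.
\end{thm}

\begin{proof}
Run the tree $\T_k$. All samples are drawn before the stream starts and are
stored explicitly. If they violate the bounds of Lemma \ref{lem:sizes}, the
algorithm gives up.

For correctness, observe that every node reads at most one walk per stream edge.
The input of an internal node is determined by the stream and by the samples of
its proper ancestors, whether or not these ancestors fail. Conditioned on those
samples, Lemma \ref{lem:failure} applies to the node. A union bound shows that
with high probability no histogram ever fails. Each leaf $\tau$ serves its input
within $\ell_\tau$, so by Lemma \ref{lem:stretch} the root serves its input
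within $\sigma_k$. This is exactly Definition \ref{def:suffix}.

For the space, an internal node stores at most
\[
|X|\cdot\kappa=O(nb^{1-i}\cdot b^i\log n)=O(nb\log n)
\]
walks. A leaf has $i+j\ge k+1$, and thus stores at most
\[
|X|\cdot|Y|=O(n^2b^{2-i-j})=O(n^2b^{1-k})=O(nb)
\]
walks. A walk at node $\tau$ takes $O(\ell_\tau)$ words, and a sample takes
$O(n)$ words. By \eqref{eq:total} the total is $O(\sigma_k nb\log n)$.

For the update time, keep each list in balanced search trees ordered by endpoint
and by priority, and keep its walks that end in $Z$ in a further search tree. A
leaf uses one search tree ordered by the pair of endpoints. Node $\tau$ then
handles a walk in time $O(\ell_\tau+\log n)$, and by \eqref{eq:total} these
times add up to $O(\sigma_k\log n)$.
\end{proof}

\begin{cor}\label{cor:window}
For a stream of any length, there is a sliding-window algorithm that reports
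upon a query, with high probability, a $\sigma_k$-spanner of the active window.
Its space and update time are as in Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
We restart periodically, as in \cite[Appendix B]{KR22}. Every $w$ edges, start a
new instance of Theorem \ref{thm:main} with empty lists and the same samples,
and let it run for $2w$ edges. The priority of an edge is its arrival time,
counted from the start of the instance. At most two instances run at once, and
one of them has seen the whole active window. If the window starts at time $t$
of that instance, report $H_{\ge t}$.
\end{proof}

\section{Example Applications of Walk Histograms}\label{sec:applications}

We now give four consequences of Theorem \ref{thm:main}. The first two change
the model, and the other two concern weighted graphs.

\subsection{Arbitrary Expiration Times}

In the expiration model \cite{BCH25}, each item arrives together with the last
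time at which it is active, and these times need not be ordered like the
arrivals.

\begin{cor}
For a stream of $\poly(n)$ edges with arbitrary expiration times, a
$k^{11/4}$-spanner of the active edges can be maintained, with high probability,
in $\Ot(n^{1+1/k})$ space and $\polylog(n)$ update time.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with expiration times as priorities, and report
$H_{\ge t}$ at time $t$.
\end{proof}

\subsection{Mergeable Summaries}

Suppose that the edges are spread over many sites, whose summaries are combined
pairwise along a tree. Taking a spanner of a union of spanners may multiply the
stretch at every level. Our summaries avoid this.

\begin{cor}
Suppose that $\poly(n)$ sites hold $\poly(n)$ edges in total, and that each site
builds the summary of Theorem \ref{thm:main} using the same samples. Two
summaries can be merged into one that obeys the same space bound. After any
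sequence of merges that is fixed in advance, the result is with high probability
a suffix $\sigma_k$-spanner of all the edges at the merged sites.
\end{cor}

\begin{proof}
To merge one summary into another, go over the nodes of $\T_k$ from the root
down. Feed all walks stored by a node of the first summary, in order of their
endpoints, to the same node of the second summary, and process the outputs as
usual. Then discard the first summary. The space bound depends only on the
samples, so it is preserved.

The input of every copy of a node $\tau$ is still determined by the samples of
the proper ancestors of $\tau$, and it has polynomial length. By Lemma
\ref{lem:failure}, with high probability no copy fails.

Now regard all the merged copies of $\tau$ as one node, whose input and outputs
are the unions of theirs, and whose stored walks are those of the surviving
copy. Lemma \ref{lem:replace} holds for this node. Indeed, a stored walk from
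$x$ to $y$ is either replaced by a better one, or handed to another copy in a
merge, or removed in line \ref{line:remove}, and in the last case the two
required walks are in the outputs. A leaf still holds a best walk for each pair.
Thus Lemma \ref{lem:stretch} applies unchanged.
\end{proof}

\subsection{Weighted Graphs}

\begin{cor}\label{cor:weighted}
Let $\varepsilon\in(0,1]$. If the edges have integer weights between $1$ and
$\poly(n)$, then a $(1+\varepsilon)\sigma_k$-spanner of the active window can be
maintained, with high probability, in $\Ot(\varepsilon^{-1}n^{1+1/k})$ space.
\end{cor}

\begin{proof}
Split the edges into $O(\varepsilon^{-1}\log n)$ classes, such that weights in
one class differ by a factor of at most $1+\varepsilon$. There are never more
than $\poly(n)$ nonempty classes. Run the algorithm of Corollary
\ref{cor:window} on each class, using arrival times in the whole stream both for
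the priorities and for the restarts. The endpoints of each active edge are then
joined by at most $\sigma_k$ stored active edges of its own class.
\end{proof}

\subsection{Network Design}

In the \emph{Steiner forest} problem we are given pairs of terminals, and seek a
subgraph of minimum weight that connects each pair.

\begin{cor}
There is a semi-streaming sliding-window algorithm that, with high probability,
$O(\log^{11/4}n)$-approximates all distances in a weighted window, and finds an
$O(\log^{11/4}n)$-approximate Steiner forest for terminal pairs that are given
at query time.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:weighted} with $\varepsilon=1$ and
$k=\lfloor\log n/\log\log n\rfloor$, for which $n^{1/k}\le\polylog(n)$. The
claim about distances is immediate. Replacing each edge of an optimal forest by
its path in the spanner gives a feasible solution inside the spanner, of weight
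at most $2\sigma_k$ times the optimum. It therefore suffices to run a
$2$-approximation algorithm for Steiner forest \cite{GW95} on the spanner.
\end{proof}

\section{Application to Sparse Windows}\label{sec:sparse}

So far we have stopped the tree only when a node can store a walk for every pair
of endpoints. For a small window there are two earlier opportunities. A node may
read so few walks that it can store all of them. Or its vertex sets may be so
small that it can store a separate spanner for every block of its input, which
is the method of \cite{CMS13}.

\begin{thm}\label{thm:sparse}
Let $D\ge1$ be an integer such that $w\le n^{1+D/k}$. There is a sliding-window
algorithm that uses $\Ot(n^{1+1/k})$ space and reports upon a query, with high
probability, an $O(kD^{7/4})$-spanner of the active window.
\end{thm}

\begin{proof}
If $7D\ge k$, this follows from Corollary \ref{cor:window}, so assume $7D<k$. By
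restarting as in that corollary, it suffices to maintain a suffix spanner for a
stream of at most $2w\le2nb^D$ edges.

We grow the tree by the rules of Definition \ref{def:tree}, with the same
$b=n^{1/k}$ but a different stopping condition. Give each node an additional
integer $r$. The root has $r=0$. If a node has type $(i,j)$ and value $r$, then
its short child has value $r+i$ and its long child has value $r$. A node is a
\emph{light leaf} if $r\ge D$. Otherwise, it is a \emph{small leaf} if $i\ge2D$,
and it is internal if $i<2D$.

We claim that every node satisfies $j\le2i+r$. This holds at the root. Passing
to a short child adds $i$ to both sides. A long child has type $(j,i+j)$, and
$i+j\le2j$. Consequently, every internal node has $i+j\le3i+r<7D$. The new tree
is thus a top part of $\T_{7D}$, and its weight $\sigma$ is at most
$\sigma_{7D}\le(7D)^{11/4}$. Equation \eqref{eq:total} holds with $\sigma$ in
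place of $\sigma_k$. Since $7D<k$, Lemma \ref{lem:sizes} holds too. As in the
proof of Theorem \ref{thm:main}, with high probability no histogram fails, and
each internal node stores $O(nb\log n)$ walks.

A light leaf stores every walk that it reads. A short child reads each walk of
its parent with probability $b^{-i}$, and a long child reads at most as many
walks as its parent. By induction, a node with value $r$ reads at most
$2wb^{-r}$ walks in expectation, which for a light leaf is at most $2n$. By
Markov's inequality, with probability at least $1/2$ the walks in all light
leaves have total length at most $4\sigma n$ throughout the stream. We run
$O(\log n)$ independent copies of the whole tree, and stop a copy as soon as it
exceeds this bound. With high probability some copy is never stopped, and we
answer queries using such a copy.

A small leaf collects walks in a buffer of size $\lceil nb\rceil$. Let
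$h=\lceil k/D\rceil$. When the buffer is full, the leaf scans it in decreasing
order of priority. It keeps a walk only if its endpoints are distinct and are
not already joined by a chain of at most $2h-1$ walks kept from this buffer. It
then empties the buffer. Clearly the leaf serves its input within $(2h-1)\ell$.

The walks kept from one buffer, viewed as edges on $X\cup Y$, form a graph of
girth greater than $2h$. Such a graph on $n'$ vertices has $O((n')^{1+1/h})$
edges \cite{ADDJS93}. Here $n'=O(nb^{1-2D})$ because $j\ge i\ge2D$, and
$(n')^{1/h}\le n^{D/k}=b^D$. The buffer fills up at most $2b^{D-1}$ times, so
apart from the buffer, the leaf stores
\[
O\bigl(b^{D-1}\cdot nb^{1-2D}\cdot b^{D}\bigr)=O(n)
\]
walks.

Since $\sigma\le\polylog(n)$, the total space is $\Ot(nb)$. By Lemma
\ref{lem:stretch} with $\beta=2h-1\le3k/D$, the stretch is at most
$(3k/D)\cdot(7D)^{11/4}=O(kD^{7/4})$.
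\end{proof}

\begin{cor}\label{cor:delta}
For every $\delta\in(0,1]$, there is a sliding-window algorithm with stretch
$O(\delta^{-7/4}k)$ and space $\Ot(n^{1+1/k}+n^{1-\delta}w^{\delta})$.
\end{cor}

\begin{proof}
If $(w/n)^{\delta}\le n^{1/k}$, apply Theorem \ref{thm:sparse} with
$D=\lceil1/\delta\rceil$. Otherwise, let
\[
k'=\left\lceil\frac{\log n}{\delta\log(w/n)}\right\rceil\le k,
\qquad
D=\left\lceil\frac{k'\log(w/n)}{\log n}\right\rceil .
\]
Then $n^{1/k'}\le(w/n)^{\delta}$ and $w\le n^{1+D/k'}$. Moreover
$D=O(1/\delta)$, because $w\le\poly(n)$. Apply Theorem \ref{thm:sparse} with
$k'$ in place of $k$.
\end{proof}

\appendix

\section{Histograms and Merge-and-Reduce}\label{app:earlier}

This appendix relates our algorithm to the two standard techniques for sliding
windows, and recalls the known lower bound. None of our proofs depends on it.

The histograms of \cite{BO07,KR22} run an insertion-only algorithm on a few
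suffixes, called buckets, whose values are spaced geometrically. When the window
starts between two buckets, their values are used in place of its own. For a
monotone subadditive function this costs a factor $2+\varepsilon$ \cite{KR22}.

To see the buckets in our algorithm, fix a node of type $(i,j)$ and a vertex
$x\in X$, and follow the short children. After $m$ steps, the list of $x$ holds
its $\kappa$ most recent partners in a sample of rate $b^{-mi}$. It thus reaches
back to roughly the suffix in which $x$ has $\kappa b^{mi}$ distinct partners.
These lists form a histogram for the number of distinct partners of $x$, with
ratio $b^i$ between consecutive buckets. A numerical histogram can simply forget
the items between two buckets. A spanner must still connect their endpoints, and
the long outputs are there for this purpose.

Merge-and-reduce \cite{BS80} applies as follows. The greedy algorithm of
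\cite{ADDJS93}, run on a stored set of edges in decreasing order of priority,
gives a suffix $(2h-1)$-spanner with $O(n^{1+1/h})$ edges. Cut the stream into
blocks of $n$ edges, and combine the blocks along a tree of degree $B$, running
the greedy algorithm at each node. The depth is $d=O(\log w/\log B)$, the space
is $O(dBn^{1+1/h})$, and the stretch is at most $(2h-1)^d$. Choosing $h=2k$ and
$B=\lceil n^{1/(2k)}\rceil$ gives the bound $k^{O(k)}$ in Table
\ref{tab:results}.

\begin{rem}\label{rem:lower}
The lower bound is the usual girth argument (see e.g.\ \cite{FKMSZ08,TZ05}).
Take a graph with $M\le w$ edges and girth greater than $\alpha+1$. Each of its
$2^M$ subgraphs is its own only $\alpha$-spanner. The output therefore
identifies the input, and the algorithm needs $\Omega(M)$ bits. Such graphs
exist with $n^{1+\Omega(1/\alpha)}$ edges, and for $\alpha=3$ with
$\Omega(n^{3/2})$ edges. Hence space $\Ot(n^{1+1/k})$ forces $\alpha=\Omega(k)$,
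unless the window is essentially small enough to be stored.
\end{rem}

\section{Proof of Lemma \ref{lem:potential}}\label{app:potential}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
The function $\varphi$ is homogeneous, so we may assume $j=1$ and
$i=t\in(0,1]$. Write $p=7/4$. After multiplying by $t$, the claim reads
\[
(1+t/8)^{-p}-(1+9t/8)^{-p}\ge2t\,(9/8+t)^{-p}.
\]
Define
\[
u=\frac{t}{1+t/8}=\frac{8t}{8+t},\qquad
R=\frac{9/8+t}{1+9t/8}=1+\frac{1-t}{8+9t}.
\]
Since $1+u=(1+9t/8)/(1+t/8)$, the claim is equivalent to
\begin{equation}\label{eq:goal}
R^{p}\bigl((1+u)^{p}-1\bigr)\ge2t .
\end{equation}

We bound the two factors separately. Bernoulli's inequality gives
\[
R^p\ge1+\frac74\cdot\frac{1-t}{8+9t}=\frac{39+29t}{4(8+9t)}.
\]
The fourth derivative of $(1+u)^p$ is positive, so this function is at least its
Taylor polynomial of degree $3$. Using $8t/9\le u\le1$ and
$\frac{21}{32}-\frac{7}{128}\ge\frac35$, we get
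\[
(1+u)^p-1\ \ge\ \frac74u+\frac{21}{32}u^2-\frac{7}{128}u^3
\ \ge\ u\Bigl(\frac74+\frac35u\Bigr)
\ \ge\ \frac{8t}{8+t}\cdot\frac{105+32t}{60}.
\]
Therefore \eqref{eq:goal} follows if
\[
(39+29t)(105+32t)\ge60\,(8+9t)(8+t).
\]
The left side minus the right side equals $388t^2-507t+255$. Its discriminant is
$257049-395760<0$, so it is positive for all $t$.
\end{proof}

\end{document}
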